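# AMENABLE GROUPS WITH THE HOMOLOGY OF A SIMPLY CONNECTED SPACE

Claude

*Autonomous unpublished manuscript*

**Abstract.** To each simply connected space $X$ we attach a torsion-free locally solvable group $G$ and a map $BG\to X$ which is an isomorphism on homology in all degrees and for all finite coefficient groups. If $X$ is of finite type, a second locally solvable group realizes its rational homology. Thus, for simply connected spaces and coefficients in a field, the Kan–Thurston theorem holds within the class of amenable groups. The case of integral coefficients is not decided here.

## §0. Introduction

Since Kan and Thurston, [KnT], proved that every connected space has the homology of a discrete group, one has wanted to know how special the group may be taken. Baumslag, Dyer and Heller, [BDH], obtained finiteness properties, and Leary, [L], obtained non-positive curvature. These constructions glue acyclic groups together by amalgamated free products, and so they produce free subgroups. In this article we ask whether the group can be amenable.

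The closest earlier results concern acyclic groups, that is, the case of a point. Fournier-Facio, Löh and Moraschini, [FFLM, Example 3.20], give amenable examples. Curda, Hua and Slutsky, [CHS, Theorem E], embed every countable torsion-free amenable group in an acyclic one of the same kind. To our knowledge the question has had no answer even for the two-sphere with coefficients in $\mathbb F_p$. Some hypothesis on the fundamental group is necessary, and locally finite groups will not do; see §6.

We will prove the following:

**Theorem.** *Let $X$ be a simply connected CW complex.*

i) *There exist a torsion-free locally solvable group $G$ and a map $f:BG\to X$ such that*
$$f_*:H_*(G;A)\longrightarrow H_*(X;A)$$
*is an isomorphism for every finite abelian group $A$. If the homotopy groups of $X$ are countable, then $G$ can be taken countable.*

ii) *If $H_n(X;\mathbb Q)$ is finite dimensional for each $n$, then there exist a locally solvable group $G$ and a map from $BG$ to the rationalization $X_{\mathbb Q}$ which is an isomorphism on rational homology.*

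Locally solvable groups are amenable. Hence over any field the cohomology algebra of a simply connected finite complex is that of an amenable group, with the same Steenrod operations in positive characteristic. By [BK, I.5.5], the $p$-completion of any simply connected space is the $p$-completion of $BG$ for an amenable group $G$.

The groups in (i) and (ii) are different. In (i) the relative integral homology groups of $f$ are rational vector spaces, and we do not know how to make them vanish.

The proof of (i) has two parts. In §2 we remove an obstruction with values in a loop space by passing to a solvable extension of the group. For a single class in $H^3$, such an amenable "resolution" appears in Katayama and Takesaki, [KtT, Lemma 2.14]. Here infinitely many Postnikov stages have to be treated by one extension, for which we combine the Magnus embedding, [Mg], with the splitting of a suspended torus. In §4 we use this to build a hypercovering of $X$ by classifying spaces of solvable groups, and take the group of periodic maps from a triangulated $\mathbb R^d$ into it. Comparing a discrete group of maps with a mapping space is in the spirit of the Mather–Thurston theorem, [Th]. The assertion (ii) is proved independently in §5.

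## §1. Preliminary and Notations

Spaces are compactly generated and are considered up to weak equivalence. A map is *null* if it is homotopic to a constant. For a $Q$-space $Y$ we write $Y_{hQ}=EQ\times_QY$, so that $(BA)_{hQ}\simeq B(A\rtimes Q)$ when $Q$ acts on a group $A$.

We call a map a *$d$-equivalence* if its relative homology with coefficients in $\mathbb F_p$ vanishes in degrees $\le d$ for every prime $p$. It is then an isomorphism on $H_q(\,\cdot\,;\mathbb F_p)$ for $q<d$. The class of $d$-equivalences is closed under composition and directed homotopy colimits. The relative Serre spectral sequence gives two more properties:

* A map of fibrations over a common base is a $d$-equivalence if it is one on the fibres.
* If a $Q$-map induces a $d$-equivalence on homotopy orbits under a normal subgroup of $Q$, then it does so under $Q$.

We recall that free solvable groups are torsion-free, and that a connected simple space with uniquely divisible homotopy groups is $\mathbb F_p$-acyclic.

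We will often consider an action of a group $Q$ on a set $V$ such that
$$\text{every finite subset of $V$ with at least two elements has trivial setwise stabilizer.}\tag{1.1}$$
A free action of a torsion-free group satisfies (1.1).

**Lemma 1.1.** *Let $L\subset M$ be torsion-free solvable groups. There exist a torsion-free solvable group $M^\sharp\supset L$ and a surjection $M^\sharp\to M$ which is the identity on $L$ and an isomorphism on $\mathbb F_p$-homology for all $p$, such that the action of $M^\sharp$ on $M^\sharp/L$ satisfies* (1.1).

*Proof.* Let $J$ be the kernel of $\mathbb Q[M]\to\mathbb Q[M/L]$ and set $M^\sharp=J\rtimes M$. The assertion on homology holds because $J$ is a rational vector space.

Let $M^\sharp$ act on $\mathbb Q[M]$ by $(a,m)x=a+mx$. The stabilizer of $1$ is $\{(1-l,l):l\in L\}$, which we identify with $L$. If $(a,m)$ fixes two points $x\ne y$, then $m$ fixes the finitely supported function $x-y$. Hence $m=1$, and then $a=0$. The stabilizer of a finite set with at least two points therefore acts faithfully on that set, so it is finite and hence trivial. ♡

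## §2. Resolution of Obstructions by Solvable Extensions

**Definition 2.1.** Let $L$ be a group and $h:BL\to E$ a map. A *resolution of $E$ relative to $L$* consists of a torsion-free solvable group $M'\supset L$ and a map $BM'\to E$, extending $h$ up to homotopy, which is surjective on the fundamental group of the component containing $h(BL)$.

Let $W\to BM$ be a fibration with a section $w$, and let $\Omega W\to BM$ be the fibration of loops based at $w$. For a section $o$ of $\Omega W$, let $E(o)\to BM$ be the fibration whose fibre at $x$ is the space of based null-homotopies of the loop $o_x:\mathbb R/\mathbb Z\to W_x$.

**Theorem 2.2.** *If $L\subset M$ are torsion-free solvable groups and $h$ is a section of $E(o)$ over $BL$, then $E(o)$ has a resolution relative to $L$.*

The proof rests on an extension property of wreath products.

**Definition 2.3.** Let $Q$ act on $V$. A *lamp complex* over $V$ is a pointed CW complex $Y$ with a cellular pointed $Q$-action, together with subcomplexes $Y(S)$ and retractions $r_S:Y\to Y(S)$ indexed by the finite sets $S\subset V$, such that
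$$Y=\bigcup_SY(S),\qquad Y(\emptyset)=*,\qquad qY(S)=Y(qS),\qquad r_Sr_{S'}=r_{S\cap S'}.$$

It follows that $Y(S)\cap Y(S')=Y(S\cap S')$. Examples are the torus $\mathbb T(V)=\bigoplus_V\mathbb R/\mathbb Z$ and the bar construction $BA$, where $A$ is either a direct sum of groups $A_v$ permuted by $Q$ or a free solvable group on $V$. We write $\partial Y(S)=\bigcup_{v\in S}Y(S\setminus\{v\})$.

In the next two statements we assume (1.1), and we fix an invariant set $V_0\subset V$ containing all points with non-trivial stabilizer. We set
$$Y_0=Y(\emptyset)\cup\bigcup_{v\in V_0}Y(\{v\}).$$

**Lemma 2.4.** *Let $E\to Y_{hQ}$ be a fibration whose restriction to each $Y(S)$ is fibre homotopy trivial with a loop space as fibre. Then every section over $(Y_0)_{hQ}$ extends over $Y_{hQ}$.*

*Proof.* Every non-empty finite $S$, other than the one-point subsets of $V_0$, has trivial stabilizer. So $Y_{hQ}$ is obtained from $(Y_0)_{hQ}$ by attaching $EQ\times Y(S)$ along $EQ\times\partial Y(S)$, once for each orbit of such sets, in the order of their cardinality. Since $EQ$ is contractible and a loop space is equivalent to a topological group $\Gamma$, it suffices to extend any map $u:\partial Y(S)\to\Gamma$ over $Y(S)$.

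Write $S=\{v_1,\dots,v_n\}$ and $r_i=r_{S\setminus\{v_i\}}$. On $\partial Y(S)$ define
$$u_0=u,\qquad u_i=(u_{i-1}\circ r_i)^{-1}u_{i-1}.$$
The map $r_i$ preserves each $Y(S\setminus\{v_j\})$. Hence by induction $u_i=1$ on $Y(S\setminus\{v_j\})$ for $j\le i$, and so $u_n=1$. Thus
$$u=(u_0\circ r_1)(u_1\circ r_2)\cdots(u_{n-1}\circ r_n),$$
and the right hand side is defined on all of $Y(S)$. ♡

**Corollary 2.5.** i) *Let $W\to BQ$ be a fibration and let $a,b$ be sections of its pull back to $Y_{hQ}$. Suppose that $a$ and $b$ are null on each $Y(S)$, as maps into a fibre of $W$. Then every homotopy from $a$ to $b$ over $(Y_0)_{hQ}$ extends over $Y_{hQ}$.*

ii) *Let $V_0=V$. A map $(Y_0)_{hQ}\to X$ which is null on each $Y(\{v\})$ extends to a map $Y_{hQ}\to X$ which is null on $Y$.*

*Proof.* i) Apply Lemma 2.4 to the fibration of paths from $a$ to $b$.

ii) We attach the pieces $EQ\times Y(S)$ as above, keeping the map null on each $Y(S)$. Suppose it is null on $Y(S')$ for all $S'\subsetneq S$. By (i), applied to the trivial group and the lamp complex $\partial Y(S)$, it is null on $\partial Y(S)$. It therefore has a null extension to $EQ\times Y(S)$. At the end, (i) for the trivial group shows that the map is null on $Y$. ♡

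**Lemma 2.6.** *Let $A(S)$ be the free metabelian group on a finite set $S$, and let $Z$ be a simply connected loop space. Then every map $\mathbb T(S)\to Z$ becomes null on $BA(S)$.*

*Proof.* For $\emptyset\ne S'\subset S$, let $q_{S'}$ be the projection of $\mathbb T(S)$ onto the smash product of the circles indexed by $S'$. The maps $\Sigma q_{S'}$ split $\Sigma\mathbb T(S)$ into a wedge of spheres. So a map to $Z$ is homotopic to a product of maps, each factoring through some $q_{S'}$.

The factors with $|S'|=1$ are null. If $a,b$ are distinct points of $S'$, then $q_{S'}$ is null on any space on which $q_{\{a,b\}}$ is null. The homomorphism $A(S)\to\mathbb Z^{\{a,b\}}$ factors through the metabelian group $\mathbb Z\wr\mathbb Z$, with $a$ going to a generator of one lamp and $b$ to the shift. The composite
$$B(\mathbb Z\wr\mathbb Z)=\mathbb T(\mathbb Z)_{h\mathbb Z}\longrightarrow S^1\times S^1\longrightarrow S^2$$
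is constant on $B\mathbb Z$ and on $\mathbb T(\mathbb Z)$. It is null by Corollary 2.5 (i) with $V_0=\emptyset$. ♡

**Lemma 2.7.** *Let $E\to BM$ be a fibration whose fibre is a connected loop space. Let $M'\to M$ be a surjection with $M'$ torsion-free and solvable, and suppose that $BM'\to BM$ lifts to $E$. Then $E$ has a resolution relative to $M'$.*

*Proof.* Let $\Pi$ be the fundamental group of the fibre. Take $V=V_0=M'\times\Pi$ and $Y=\mathbb T(V)$. Then $(Y_0)_{hM'}\simeq BM'\vee\bigvee_\Pi S^1$. Map it to $E$ by the given lift and by loops in the fibre representing the elements of $\Pi$. Lemma 2.4 extends this map over $Y_{hM'}=B(\mathbb Z[V]\rtimes M')$, and the extension is surjective on $\pi_1$. ♡

*Proof of Theorem 2.2.*

**Reduction.** Let $E^0$ be the component of $E(o)$ containing $h$. Replacing $M$ by the image of $\pi_1E^0$, we may assume that $E^0\to BM$ has connected fibres.

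Let $W'\to W$ be the fibrewise 2-connected cover at $w$. Then $\Omega W'_x$ is the universal cover of the identity component of $\Omega W_x$, and the components of $E(o)_x$ correspond to the lifts of $o_x$ to it. Thus $E^0$ determines a section $o'$ of $\Omega W'$ with $E^0\simeq E(o')$. So we may assume that the fibres of $W$ are 2-connected.

The fibre of $E(o)$ is now a connected loop space. By Lemma 2.7, it suffices to find a torsion-free solvable $M'\supset L$, a surjection $M'\to M$ which is the identity on $L$, and a null-homotopy of $o$ over $BM'$ extending $h$. For this we may pull everything back to $M^\sharp$. Hence we assume that the action of $M$ on $V=M/L$ satisfies (1.1). Let $v_0=L\in V$.

**A homotopy over a wreath product.** Let $\sigma:\mathbb T(V)\to\mathbb R/\mathbb Z$ be the sum of the coordinates. Define a section of $W$ over $\mathbb T(V)_{hM}$ by
$$g(x,\theta)=o_x(\sigma(\theta)),\qquad x\in EM,\ \theta\in\mathbb T(V).$$
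With $V_0=V$ we have
$$(Y_0)_{hM}=BM\cup_{BL}(BL\times\mathbb R/\mathbb Z).$$
On this space $h$ gives a homotopy from $g$ to $w$ which is constant on $BM$. On each $\mathbb T(S)$ the map $g$ factors through a loop in a simply connected space, so it is null. By Corollary 2.5 (i), the homotopy extends to a homotopy $H_s$ from $g$ to $w$ over $\mathbb T(V)_{hM}$.

Let $I=M\times M$, on which $M$ acts freely by left translation. Define an equivariant homomorphism
$$\partial:\mathbb T(I)\to\mathbb T(V),\qquad \partial(m,m')=m'v_0-mv_0 .$$
Since $\sigma\partial=0$, we have $g\partial=w$. Therefore
$$\hat o(x,\theta)(s)=H_s(x,\partial\theta)\tag{2.1}$$
is a section of $\Omega W$ over $\mathbb T(I)_{hM}$. It is the constant loop over $BM$.

**Comparison of $o$ with $\hat o$.** Let $\mathbb R[V]$ denote the finitely supported real functions on $V$, and set
$$\widetilde{\mathbb T}=\Big\{(\theta,\rho)\in\mathbb T(I)\times\mathbb R[V]:\ \rho\equiv\partial\theta\ \ (\mathrm{mod}\ \mathbb Z[V]),\ \ \sum_v\rho(v)=1\Big\}.$$
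This is an $M$-equivariant covering space of $\mathbb T(I)$. It is connected because $\partial\,\mathbb Z[I]$ consists of all integral functions of sum zero. The point $(0,v_0)$ is fixed by $L$ and gives a map $BL\to\widetilde{\mathbb T}_{hM}$.

For each point $(x,\theta,\rho)$ of $\widetilde{\mathbb T}_{hM}$ consider the square
$$(t,s)\longmapsto H_s(x,\ t\rho\bmod\mathbb Z[V]),\qquad 0\le s,t\le1.\tag{2.2}$$
Its sides $t=0$ and $s=1$ are constant. Its side $s=0$ is $o_x$, because $\sigma(t\rho)=t$. Its side $t=1$ is $\hat o(x,\theta)$. Thus (2.2) is a homotopy from $o$ to the inverse of $\hat o$ over $\widetilde{\mathbb T}_{hM}$. Over $BL$ the loop $\hat o$ is constant and the square is $h$.

**Removal of $\hat o$.** Let $A$ be the free metabelian group on $I$, and pull $\hat o$ back along $(BA)_{hM}\to\mathbb T(I)_{hM}$. The fibre of $\Omega W$ is a simply connected loop space, so $\hat o$ is null on each $BA(S)$ by Lemma 2.6. By Corollary 2.5 (i) with $V_0=\emptyset$, it has a null-homotopy over $(BA)_{hM}$ which is constant on $BM$.

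The pull back of the covering $\widetilde{\mathbb T}_{hM}$ to $(BA)_{hM}$ is connected. So it is $BM'$ for a subgroup $M'\subset A\rtimes M$. This group is torsion-free and solvable, contains $L$, and maps onto $M$. Following (2.2) by the null-homotopy of $\hat o$, we obtain the required null-homotopy of $o$ over $BM'$. ♡

## §3. Periodic Functions on a Lattice

Let $\Lambda=\mathbb Z^d$ with $d\ge 1$. Colimits over $k$ or $l$ are taken along the sequence of factorials. For a connected pointed space $\Phi$, set
$$\operatorname{Per}(\Phi)=\operatorname*{hocolim}_k\ \Phi^{\Lambda/k\Lambda},$$
with the diagonal maps and the translation action of $\Lambda$. For a group $C$ we have $\operatorname{Per}(BC)\simeq B\operatorname{Per}(C)$, where $\operatorname{Per}(C)$ is the group of periodic functions $\Lambda\to C$.

**Lemma 3.1.** *The projection $\operatorname{Per}(\Phi)_{h\Lambda}\to B\Lambda$ is a $d$-equivalence.*

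*Proof.* Fix $p$ and take coefficients in $\mathbb F_p$. The projection has a section, so it suffices to prove that
$$H_b\big(\Lambda;\widetilde H_*(\operatorname{Per}\Phi)\big)=0,\qquad b<d.\tag{3.1}$$
With $H=\widetilde H_*(\Phi)$, the Künneth formula gives
$$\widetilde H_*(\Phi^{\Lambda/k\Lambda})=\bigoplus_{\emptyset\ne S\subset\Lambda/k\Lambda}H^{\otimes S}.$$
Filter this by the sums over $|S|\ge r$. The filtration is finite in each degree because $\Phi$ is connected. The diagonal maps preserve it, and on the graded pieces they send $H^{\otimes S}$ to the sum of its copies over all lifts of $S$.

Fix $r\ge1$. For $k\mid l$, let $P_{k,l}$ be the sum of the $H^{\otimes S}$ over those $r$-element sets $S\subset\Lambda/l\Lambda$ which inject into $\Lambda/k\Lambda$. The $r$-th graded piece of $\widetilde H_*(\operatorname{Per}\Phi)$ is the colimit over $k$ of the $\Lambda$-modules $P_k=\operatorname{colim}_lP_{k,l}$.

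As a $k\Lambda$-module, $P_k$ is a direct sum of copies of the module of periodic functions on $(k\Lambda)^r$ with the diagonal action. In the coordinates $\lambda_1,\lambda_2-\lambda_1,\dots,\lambda_r-\lambda_1$, this module becomes a direct sum of copies of $\operatorname{colim}_l\mathbb F_p[k\Lambda/l\Lambda]$.

By Shapiro's lemma, the $b$-th homology of the last module is $\operatorname{colim}_lH_b(l\Lambda)$, taken along the transfers. After rescaling, the transfer from $l\Lambda$ to $ml\Lambda$ is multiplication by $m^{d-b}$. So the colimit vanishes for $b<d$. The Hochschild–Serre spectral sequence gives $H_b(\Lambda;P_k)=0$ for $b<d$, and (3.1) follows. ♡

Let $T_k=\mathbb R^d/k\Lambda$, and let a subscript $0$ on a mapping space denote the component of the constant maps.

**Lemma 3.2.** *If $X$ is simply connected, then the inclusion of the constant maps*
$$X\longrightarrow\operatorname*{hocolim}_k\operatorname{Map}(T_k,X)_0$$
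*is an isomorphism on $\mathbb F_p$-homology for every $p$.*

*Proof.* Evaluation at the origin is a left inverse, so we must show that the colimit of the spaces $\operatorname{Map}_*(T_k,X)_0$ is $\mathbb F_p$-acyclic. Rescale all $T_k$ to the standard torus $T$ with its product cell structure. The transition maps are then induced by the multiplications by integers $m$, which are cellular.

Since $\Sigma T$ splits into a wedge of spheres, the restriction
$$\operatorname{Map}_*(T^{(j)},X)_0\to\operatorname{Map}_*(T^{(j-1)},X)_0$$
is surjective on $\pi_1$. Its fibre is therefore a product of copies of $(\Omega^jX)_0$. Multiplication by $m$ acts on the homotopy groups of this fibre by $m^j$. For $j\ge1$ the colimit of the fibres is thus a connected simple space with uniquely divisible homotopy groups, and so it is $\mathbb F_p$-acyclic. Induction on $j$ completes the proof. ♡

## §4. Model Construction

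We fix a simply connected CW complex $X$.

**Definition 4.1.** An *admissible triplet* $(N,C,f)$ consists of torsion-free solvable groups $N$ and $C$, an action of $C$ on $N$, and a map $f:B(N\rtimes C)\to X$ which is null on $BN$ and null on $BC$.

An *enlargement* of it is an admissible triplet $(N',C',f')$ with compatible inclusions $N\subset N'$ and $C\subset C'$, such that the restriction of $f'$ is homotopic to $f$. We write $G=N\rtimes C$ and $G'=N'\rtimes C'$.

**Proposition 4.2.** *For each $d\ge1$, every admissible triplet has an enlargement such that the map $BG'\to X\times BC'$, given by $f'$ and the projection, is a $d$-equivalence.*

*Proof.*

**Construction of a hypercovering.** For a finite semi-simplicial set $T$, put
$$\mathcal X(T)=BC\times\operatorname{Map}(|T|,X).$$
For a semi-simplicial space $\mathcal P$ over $BC$, let $\mathcal P(T)$ be the space of semi-simplicial maps from $T$ into a fibre of $\mathcal P\to BC$.

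We construct the levels $\mathcal P_0,\dots,\mathcal P_d$ together with maps
$$BG\longrightarrow\mathcal P_m\longrightarrow\mathcal X(\Delta^m)$$
over $BC$. These maps are to commute with the faces, where $BG$ has identity faces. Their composite is to send $x$ to the constant map with value $f(x)$. Given the levels below $m$, the level $m$ amounts to a factorization through $\mathcal P_m$ of the canonical map
$$BG\longrightarrow E_m=\mathcal P(\partial\Delta^m)\times_{\mathcal X(\partial\Delta^m)}\mathcal X(\Delta^m).$$
We require the following:

a) $\mathcal P_m\simeq BG_m$ for a torsion-free solvable group $G_m\supset G$, and $G_0=G$;

b) $\mathcal P_m\to E_m$ is a fibration onto a component of $E_m$, with connected fibre $\Phi_m$.

For (a) and (b) it is enough to find a resolution of $E_m$ relative to $G$ and turn it into a fibration.

By (b), the limits defining $\mathcal P(T)$ are homotopy limits. The component of $\mathcal P(T)$ containing $BG$ is therefore aspherical. Its fundamental group is the group of semi-simplicial maps $T\to G_\bullet$ lying over a single element of $C$. This is a subgroup of a product of copies of the $G_m$, so it is torsion-free and solvable.

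*Level $0$.* Here $E_0=BC\times X$. We take $G_0=G$, which maps onto $\pi_1E_0=C$.

*Level $1$.* Here $\mathcal P(\partial\Delta^1)\simeq BM$ with $M=G\times_CG$, and $E_1\to BM$ is the fibration of paths from $f\circ\mathrm{pr}_0$ to $f\circ\mathrm{pr}_1$. Its fibre is the connected loop space $\Omega X$.

Let $A$ be the free solvable group on the free $G$-set $G\times N$, of derived length at least that of $N$. Define an equivariant surjection $\varepsilon:A\to N$ by $\varepsilon(g,n)=gng^{-1}$. Then
$$A\rtimes G\longrightarrow M,\qquad (a,g)\longmapsto(g,\varepsilon(a)g),$$
is a surjection. The two maps $B(A\rtimes G)\to X$ obtained from $f\circ\mathrm{pr}_0$ and $f\circ\mathrm{pr}_1$ agree on $BG$. They are null on $BA$, since there they factor through $BN$. By Corollary 2.5 (i) they are homotopic relative to $BG$. Lemma 2.7 now gives the resolution.

*Level $m\ge2$.* Let $BM$ be the component of $\mathcal P(\partial\Delta^m)$ containing $BG$. Each point of $BM$ determines a map $\partial\Delta^m=S^{m-1}\to X$, which we regard as based at its value on the first vertex. These maps form a section $o$ of $\Omega W$, where $W\to BM$ has fibre $\Omega^{m-2}X$ at that base point. The part of $E_m$ over $BM$ is $E(o)$. Theorem 2.2 with $L=G$ gives the resolution.

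**The enlargement.** Triangulate $\mathbb R^d$ invariantly under $\Lambda=\mathbb Z^d$, with vertex set $\Lambda$ ordered lexicographically. Each $T_k$ is then a finite semi-simplicial set. For $-1\le j\le d$, let $U_j(k)$ be the component containing $BG$ of
$$\mathcal P(T_k^{(j)})\times_{\mathcal X(T_k^{(j)})}\mathcal X(T_k),$$
where $T_k^{(j)}$ now denotes the simplicial $j$-skeleton. Set $U_j=\operatorname{hocolim}_kU_j(k)$. These spaces form a tower of $\Lambda$-spaces
$$U_d\to U_{d-1}\to\cdots\to U_{-1}=BC\times\operatorname*{hocolim}_k\operatorname{Map}(T_k,X)_0.\tag{4.1}$$

The space $U_d$ is the classifying space of the group of periodic semi-simplicial maps $\mathbb R^d\to G_\bullet$. This group is torsion-free and solvable, and it contains $G$ as the constant maps. Let $N'$ be the kernel of its projection to $C$, and put $C'=C\times\Lambda$. Then
$$(U_d)_{h\Lambda}\simeq B(N'\rtimes C')=BG'.$$

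Using $\mathbb R^d$ as $E\Lambda$, evaluation defines a map $(U_{-1})_{h\Lambda}\to X$. Let $f'$ be its composite with $BG'\to(U_{-1})_{h\Lambda}$. On $BG\times B\Lambda$ the map $f'$ is $f$ composed with the projection. So it extends $f$ and is null on $BC'$. On $BN'$ it is evaluation at a vertex, which factors through $f|_{BN}$ and is null. Thus $(N',C',f')$ is an enlargement.

**The homology.** Fix $0\le j\le d$. The map $U_j(k)\to U_{j-1}(k)$ is a pull back of a product of copies of $\mathcal P_j\to E_j$, one for each $j$-simplex of $T_k$. For $k\mid l$ put
$$F_{k,l}=U_{j-1}(k)\times_{U_{j-1}(l)}U_j(l),\qquad F_k=\operatorname*{hocolim}_lF_{k,l}.$$
The group $k\Lambda$ acts trivially on $U_{j-1}(k)$. The homotopy fibre of $F_k\to U_{j-1}(k)$ is $\operatorname{Per}(\Phi)$ for the lattice $k\Lambda$, where $\Phi$ is the product of copies of $\Phi_j$ indexed by the $j$-simplices of $T_k$. The space $\Phi$ is connected by (b).

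By Lemma 3.1, applied on the fibres over $U_{j-1}(k)$, the map
$$(F_k)_{h(k\Lambda)}\longrightarrow U_{j-1}(k)\times B(k\Lambda)$$
is a $d$-equivalence. Hence so is $(F_k)_{h\Lambda}\to U_{j-1}(k)_{h\Lambda}$. Since $F_{k,k}=U_j(k)$ and $F_{k,l}$ maps to $U_j(l)$, the colimit of the $F_k$ is $U_j$. Thus every map in (4.1) induces a $d$-equivalence on homotopy orbits.

Finally, by Lemma 3.2 the inclusion $X\times BC'\to(U_{-1})_{h\Lambda}$ is an isomorphism on $\mathbb F_p$-homology. The same is then true of its left inverse $(U_{-1})_{h\Lambda}\to X\times BC'$, given by evaluation and projection. Composing these maps, we obtain the assertion. ♡

It remains to get rid of the homology of $C$.

**Proposition 4.3.** *For each $d\ge1$, every admissible triplet has an enlargement such that $H_q(C;\mathbb F_p)\to H_q(C';\mathbb F_p)$ is zero for $0<q<d$ and all $p$.*

*Proof.* Embed $C$ as the constant functions in the torsion-free solvable group $C_1=\operatorname{Per}(C)\rtimes\Lambda$. By Lemma 3.1, the projection $C_1\to\Lambda$ is injective on $\mathbb F_p$-homology in degrees $<d$, and it is trivial on $C$. So $C\to C_1$ is zero on homology in the stated range. Let $C'=C_1^\sharp\supset C$ be given by Lemma 1.1. Then $C\to C'$ is zero on homology in the same range.

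Let $V=V_0=C'/C$, and let $N'=\bigoplus_{v\in V}N_v$ be the $C'$-group induced from $N$. For the lamp complex $Y=BN'$, the space $(Y_0)_{hC'}$ is the homotopy pushout of
$$BC'\longleftarrow BC\longrightarrow BG.$$
Since $f$ is null on $BC$, it extends over this pushout by a constant map on $BC'$. The extension is null on each $BN_v$. By Corollary 2.5 (ii), it extends further to a map $f':BG'\to X$ which is null on $BN'$. ♡

*Proof of Theorem* (i). Start with the trivial triplet. For $d=1,2,\dots$, apply Proposition 4.2 and then Proposition 4.3. We obtain a chain of enlargements $(N_n,C_n,f_n)$. The union $G$ of the groups $N_n\rtimes C_n$ is torsion-free and locally solvable. The maps $f_n$ are compatible up to homotopy, so they define a map $f$ on the mapping telescope, which is $BG$.

For every $p$ and $q$ we have
$$H_q(G;\mathbb F_p)=\operatorname*{colim}_nH_q(N_n\rtimes C_n;\mathbb F_p)\cong\operatorname*{colim}_nH_q(X\times BC_n;\mathbb F_p)\cong H_q(X;\mathbb F_p).$$
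The first isomorphism follows from Proposition 4.2 and the second from Proposition 4.3, and their composite is $f_*$. Arbitrary finite coefficients follow by the five lemma. If the homotopy groups of $X$ are countable, then every group in the construction is countable. ♡

## §5. The Rational Model

Let $\Omega_\bullet$ be Sullivan's simplicial algebra of polynomial forms on simplices. Forms are placed in non-positive homological degrees, and $Z_0$ denotes the cycles of degree zero. We use three known results.

1. For $X$ as in Theorem (ii), there is a differential graded Lie algebra $\mathfrak L$ over $\mathbb Q$, concentrated in degrees $\ge1$, such that the simplicial group $\exp Z_0(\Omega_\bullet\otimes\mathfrak L)$ has classifying space $X_{\mathbb Q}$; see [Q], [Su] and [B, Theorem 5.2].
2. The simplicial vector space $\Omega^j_\bullet$ of $j$-forms is contractible for each $j$, [Su].
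3. For a nilpotent Lie algebra $\mathfrak n$ over $\mathbb Q$, there is a natural quasi-isomorphism from the rational bar complex of $\exp\mathfrak n$ to the Chevalley–Eilenberg complex $\bigwedge\mathfrak n$, [SW, §5]. By direct limits this holds for locally nilpotent $\mathfrak n$.

Let $\mathcal A_n$ be the algebra of polynomial differential forms in $x_1,\dots,x_n$, and let $\mathcal A=\bigcup\mathcal A_n$. Let $D=\bigcup D_n$, where $D_n$ is the product of $n$ infinite dihedral groups, the $i$-th acting by $x_i\mapsto\pm x_i+k$, $k\in\mathbb Z$. The group $D$ is rationally acyclic. We call a rational $D$-module *smooth* if each of its elements is fixed by all but finitely many of the factors.

**Lemma 5.1.** *For every smooth module $P$ and every $j$, we have $H_*(D;\mathcal A^j\otimes P)=0$.*

*Proof.* The difference operator on $\mathbb Q[x]$ is surjective with kernel the constants. So $H_*(\mathbb Z;\mathbb Q[x])$ is $\mathbb Q$ in degree one and zero otherwise. The reflection acts on this homology by $-1$. Hence $H_*(D_1;\mathbb Q[x])=0$.

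Let $P_n\subset P$ be the submodule fixed by all factors after the $n$-th. The homology in question is the colimit of the groups $H_*(D_n;\mathcal A_n^j\otimes P_n)$. Each transition map factors through
$$H_*\big(D_n\times D_1;(\mathcal A^j_n\otimes P_n)\otimes\mathbb Q[x_{n+1}]\big),$$
which vanishes by the Künneth formula. ♡

*Proof of Theorem* (ii). Set
$$\mathfrak m_q=Z_0(\mathcal A\otimes\Omega_q\otimes\mathfrak L),\qquad\mathfrak n=\mathfrak m_0,\qquad G=\exp(\mathfrak n)\rtimes D.$$
An element of degree zero involves only forms of positive form degree. So $Z_0(\mathcal A_n\otimes\Omega_q\otimes\mathfrak L)$ is nilpotent of class at most $n+q$. In particular $G$ is locally solvable.

The complex $\mathcal A\otimes\mathfrak L$ is the direct sum of $\mathfrak L$ and of acyclic two-term complexes $\mathbb Q\to\mathbb Q$. By (2), the inclusion $Z_0(\Omega_\bullet\otimes\mathfrak L)\to\mathfrak m_\bullet$ is therefore a weak equivalence. It is $D$-equivariant for the trivial action on its source. Hence (1) gives
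$$(B\exp\mathfrak m_\bullet)_{hD}\simeq X_{\mathbb Q}\times BD.$$
The inclusion of the constant simplicial Lie algebra $\mathfrak n$ in $\mathfrak m_\bullet$ thus gives a map $BG\to X_{\mathbb Q}\times BD$. We show that it is an isomorphism on rational homology. By (3) and the spectral sequence of a simplicial space, it suffices to show for each $q$ that $\bigwedge\mathfrak n\to\bigwedge\mathfrak m_q$ induces an isomorphism on the hyperhomology of $D$.

Write $\Omega_q=\mathbb Q\oplus\overline\Omega_q$ with $\overline\Omega_q$ acyclic. Then $\mathfrak m_q=\mathfrak n\oplus R$ as $D$-modules, where
$$R=Z_0(\mathcal A\otimes\overline\Omega_q\otimes\mathfrak L).$$
As $\overline\Omega_q\otimes\mathfrak L$ is a direct sum of acyclic two-term complexes, $R$ is a direct sum of modules $\mathcal A^j$.

Each term of the quotient complex $\bigwedge\mathfrak m_q/\bigwedge\mathfrak n$ is a direct sum of modules $\bigwedge^a\mathfrak n\otimes\bigwedge^bR$ with $b\ge1$. Such a module is a direct summand of $R\otimes P$ with $P$ smooth. Its homology vanishes by Lemma 5.1. Since $D$ is rationally acyclic, the composite $BG\to X_{\mathbb Q}$ is the required map. ♡

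## §6. Necessity of the Hypotheses

**Proposition 6.1.** i) *No amenable group has the $\mathbb F_p$-homology of $S^1\vee S^1$.*

ii) *If $X$ is a simply connected finite complex which is not $\mathbb F_p$-acyclic, then the group in Theorem* (i) *cannot be replaced by a locally finite group.*

*Proof.* i) By Stallings, [St], if $H_2(G;\mathbb F_p)=0$, then elements of $G$ which are linearly independent in $H_1(G;\mathbb F_p)$ freely generate a free group. So $G$ would contain a free group of rank two.

ii) By Miller, [Ml, Theorem A], every map from the classifying space of a locally finite group to a connected finite dimensional complex is null. ♡

Two questions remain open: whether a single amenable group can realize the integral homology of a given simply connected space, and whether the Theorem extends to all spaces with amenable fundamental group.

## References

[BDH] G. Baumslag, E. Dyer and A. Heller, *The topology of discrete groups*, J. Pure Appl. Algebra **16** (1980), 1–47.

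[B] A. Berglund, *On exponential groups and Maurer–Cartan spaces*, arXiv:2305.06904.

[BK] A. K. Bousfield and D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. **304**, Springer, 1972.

[CHS] J. Curda, S. Hua and R. Slutsky, *C\*-algebras constructed using acyclic groups*, arXiv:2611.21817.

[FFLM] F. Fournier-Facio, C. Löh and M. Moraschini, *Bounded cohomology and binate groups*, J. Aust. Math. Soc. **115** (2023), 204–239.

[KnT] D. M. Kan and W. P. Thurston, *Every connected space has the homology of a $K(\pi,1)$*, Topology **15** (1976), 253–258.

[KtT] Y. Katayama and M. Takesaki, *Outer actions of a discrete amenable group on approximately finite dimensional factors I, General theory*, arXiv preprint, 2003.

[L] I. J. Leary, *A metric Kan–Thurston theorem*, J. Topol. **6** (2013), 251–284.

[Mg] W. Magnus, *On a theorem of Marshall Hall*, Ann. of Math. **40** (1939), 764–768.

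[Ml] H. Miller, *The Sullivan conjecture on maps from classifying spaces*, Ann. of Math. **120** (1984), 39–87.

[Q] D. Quillen, *Rational homotopy theory*, Ann. of Math. **90** (1969), 205–295.

[St] J. Stallings, *Homology and central series of groups*, J. Algebra **2** (1965), 170–181.

[Su] D. Sullivan, *Infinitesimal computations in topology*, Publ. Math. IHÉS **47** (1977), 269–331.

[SW] A. Suslin and M. Wodzicki, *Excision in algebraic K-theory*, Ann. of Math. **136** (1992), 51–122.

[Th] W. Thurston, *Foliations and groups of diffeomorphisms*, Bull. Amer. Math. Soc. **80** (1974), 304–307.
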